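# A sharp Jackson theorem for signatures of càdlàg paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuchiero, Primavera and Svaluto-Ferro proved that continuous functionals of càdlàg rough paths can be approximated, uniformly in time, by linear functionals of the time-extended signature. Their theorem holds on $J_1$-compact sets of bounded $p$-variation and gives no rate. We remove the $p$-variation bound and determine the optimal rate. On paths with Skorokhod modulus $\omega$, the worst error for $J_1$-Lipschitz functionals at signature level $N$ has exact order $\omega(1/N)$ if and only if $\omega$ satisfies the Bari–Stechkin condition. In particular, the order is $N^{-\alpha}$ for $\omega(\delta)=\delta^\alpha$, $0<\alpha<1$, and no linear feature space of the same size has a better order. For Lipschitz paths, and for the uniform metric, a logarithmic loss is unavoidable.

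## 1. Setting and previous results

### Paths and signatures

Fix $d,m\ge1$. Words are formed from the letters $0,1,\dots,d$, and the letter $0$ denotes time. Let $d_m$ be the number of words of length $1,\dots,m$. Give $\mathbb R^{d_m}$ the maximum norm $|\cdot|$, and write $\|\cdot\|$ for supremum norms.

Let $\mathcal X$ be a set of càdlàg paths $X:[0,1]\to\mathbb R^{d_m}$ with $X_0=0$. Each path comes with a *signature* $(S^w)_w$. This is a family of real càdlàg functions with $S^\emptyset=1$ and the following properties.

- **(S1)** $X=(S^w)_{1\le|w|\le m}$.
- **(S2)** $S^vS^w$ is the sum of $S^u$ over all shuffles $u$ of $v$ and $w$.
- **(S3)** $S^{w0}_t=\int_0^tS^w_s\,ds$.

The main example is the space $\widehat D^p$ of time-extended weakly geometric càdlàg $p$-rough paths, $1\le p<3$, with $m=\lfloor p\rfloor$ and the Marcus signature. For (S2) and (S3) see [CPS, Section 2 and Appendix C]. Canonically time-extended continuous geometric rough paths of any order are another example. For lower bounds we assume, as holds in these examples, that $\mathcal X$ contains the canonical lifts of time-extended piecewise linear paths.

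Let $\mathcal S_N$ be the span of the functions $(X,t)\mapsto S_t^w$ with $|w|\le N$. Its dimension is at most $(d+1)^{N+1}$. Write $X^t=X_{\cdot\wedge t}$. For nonempty $K\subset\mathcal X$, put $H(K)=\{X^t:X\in K,\ t\in[0,1]\}$. For $F:H(K)\to\mathbb R$ we study
$$
E_N(F,K)=\inf_{\ell\in\mathcal S_N}\ \sup_{X\in K}\ \sup_{t\in[0,1]}|F(X^t)-\ell(X,t)|.
$$

A *time change* is an increasing bijection $\lambda$ of $[0,1]$. The $J_1$ metric is
$$
\sigma(x,x')=\inf_\lambda\max\big(\|\lambda-\mathrm{id}\|,\ \|x\circ\lambda-x'\|\big).
$$
On rough paths it induces the topology used in [CPS], because the tensor-norm and Carnot–Carathéodory metrics have the same bounded sets and are uniformly equivalent on them.

### Previous results

The main theorem of [CPS] is the following. Here $D^p$ is the space of all weakly geometric càdlàg $p$-rough paths over $\mathbb R^{d+1}$.

> If $K\subset\widehat D^p$ is $J_1$-compact and bounded in $p$-variation, and $F:D^p\to\mathbb R$ is $J_1$-continuous, then $E_N(F,K)\to0$.

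Universality has since been proved in weighted spaces [CST], in $L^q$ spaces [CP, CFL+], for non-geometric rough paths [CKP], and in infinite dimensions [CKM]. These are density theorems.

The best rates in $N$ that I know concern special classes of functionals.

- Horvath, Su, Su, Wang and Zhang [HSS+] obtain the optimal squared $L^2$ error $N^{-2\gamma}$ for $\sum_a\int h_a(t,Z_t)\circ d\widehat Z^a_t$. Here $\widehat Z$ is a time-extended Itô diffusion and the $h_a$ have a mixed smoothness of order $\gamma$. They leave general and nonsmooth path functionals open.
- Abi Jaber, Bastide, Pécheul and Rey [ABPR] obtain sharp truncation rates for a given Brownian signature series whose coefficients satisfy a growth condition.

I know of no earlier optimal uniform rate for general Lipschitz functionals, even on a Hölder ball of continuous paths.

## 2. New results

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. Concavity gives
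$$
\omega(\delta)\ge\delta,\qquad \omega(a\delta)\le a\,\omega(\delta)\quad(a\ge1),\qquad \omega(\eta)\min(1,\delta/\eta)\le\omega(\delta). \tag{1}
$$
The *Bari–Stechkin condition* is that, for some $\alpha\in(0,1)$ and $A\ge1$,
$$
\omega(a\delta)\le Aa^\alpha\omega(\delta)\qquad(a\ge1,\ a\delta\le1). \tag{BS}
$$

For $0<\delta<1$, the Skorokhod modulus is
$$
w'(x,\delta)=\inf\ \max_l\ \sup_{s,t\in[t_{l-1},t_l)}|x_t-x_s|,
$$
where the infimum is over partitions $0=t_0<\dots<t_v=1$ with all gaps greater than $\delta$. For $R\ge1$ define
$$
K(\omega,R)=\Big\{X\in\mathcal X:\ \sup_{s,t}|X_t-X_s|\le R,\quad w'(X,\delta)\le R\,\omega(\delta)\text{ for }0<\delta<1\Big\}.
$$
Large jumps are allowed, and no $p$-variation bound is imposed. Stopping a path preserves both inequalities. Since $[0,1]$ can be cut into equal intervals with length in $(\delta,2\delta]$,
$$
|X_t-X_s|\le R\,\omega(|t-s|)\text{ for all }s,t\quad\Longrightarrow\quad X\in K(\omega,2R). \tag{2}
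$$

Let $\Omega_F(\theta,\varepsilon)$ be the supremum of $|F(x)-F(x')|$ over all $x,x'\in H(K)$ that admit a time change with $\|\lambda-\mathrm{id}\|\le\theta$ and $\|x\circ\lambda-x'\|\le\varepsilon$. Let $B_N$ be the supremum of $\sum_i|x(T_i)-x(T_{i-1})|$ over $x\in H(K)$ and partitions $(T_i)$ with at most $N$ intervals. Throughout, $N\ge2$ and
$$
\theta_N=(\log N)^2/N .
$$

**Theorem 1 (Jackson inequality).** Let $K\subset K(\omega,R)$, let $F:H(K)\to\mathbb R$ be bounded, and let $r\ge1$.

(a) If $\omega$ satisfies (BS), then
$$
E_N(F,K)\le\Omega_F\big(C\theta_N,\ CR\,\omega(1/N)\big)+CN^{-r}\|F\|,\qquad C=C(d,m,r,\alpha,A).
$$

(b) For every modulus $\omega$,
$$
E_N(F,K)\le\Omega_F\big(C\theta_N,\ CR\,\omega(1/N)+CB_N\theta_N\big)+CN^{-r}\|F\|,\qquad C=C(d,m,r).
$$

Part (a) applies to every compact set, so it contains the theorem of [CPS].

**Corollary 2.** Every $J_1$-compact $K\subset\widehat D^p$ lies in some $K(\omega,R)$ with $\omega$ satisfying (BS). If $F:D^p\to\mathbb R$ is $J_1$-continuous, then $E_N(F,K)\to0$, whether or not $K$ is bounded in $p$-variation.

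For $K=K(\omega,R)$, let $\mathcal E_N$ be the supremum of $E_N(F,K)$ over all $F$ that are $1$-Lipschitz for $\sigma$. The running maximum of a coordinate is one such functional.

**Theorem 3 (exact order).** Let $\omega$ be a modulus and let $R\ge4$.

(a) With constants $c,C>0$ depending only on $d$ and $m$,
$$
c\,\omega(1/N)\le\mathcal E_N\le CR\,\omega(1/N)(\log N)^3.
$$
The lower bound remains true if $\mathcal S_N$ is replaced by any linear space of functions of dimension at most $(d+1)^{N+1}$.

(b) $\mathcal E_N\asymp\omega(1/N)$ **if and only if** $\omega$ satisfies (BS). In particular, $\mathcal E_N\asymp N^{-\alpha}$ for $\omega(\delta)=\delta^\alpha$, $0<\alpha<1$.

(c) For $\omega(\delta)=\delta$, we have $\mathcal E_N\ge c\sqrt{\log N}/N$.

The absence of logarithms in (b) depends on using the Skorokhod metric.

**Theorem 4 (uniform metric).** Let $0<\alpha\le1$ and $R\ge2$, and let $K=\{X\in\mathcal X:|X_t-X_s|\le R|t-s|^\alpha\text{ for all }s,t\}$. Let $\mathcal E_N^\infty$ be the supremum of $E_N(F,K)$ over all $F$ that are $1$-Lipschitz for the uniform norm. Then, with $c,C>0$ independent of $N$,
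$$
c\Big(\frac{\sqrt{\log N}}N\Big)^\alpha\le\mathcal E_N^\infty\le C\Big(\frac{(\log N)^2}N\Big)^\alpha .
$$

Let $W_1(\mu,\nu)$ be the supremum of $\int F\,d(\mu-\nu)$ over all $F$ that are $1$-Lipschitz for $\sigma$.

**Corollary 5 (truncated moment problem).** Assume (BS) and $R\ge4$. If Borel probability measures $\mu,\nu$ on $K(\omega,R)$ have the same finite expected signature at time $1$ up to level $N$, then $W_1(\mu,\nu)\le CR\,\omega(1/N)$. This order in $N$ is optimal.

**Idea of the proof.** Accuracy $\omega(1/n)$ requires about $n$ samples of the path. Localising each sample time to within $1/n$ by its own polynomial would already cost level about $n^2$. We instead draw all sample times from one polynomial density of degree $O(n)$. We then approximate a function of all the samples by one polynomial, also of degree $O(n)$.

Several ingredients have precedents. Smoothing with the square of a band-limited function is classical in multivariate Jackson theorems; compare [Y]. Truncating a tensor product at its typical total degree resembles van Dam's oracle interrogation [vD]. Adding noise to dyadic increments is the binary-tree mechanism of differential privacy [DNPR, CSS]. The lower bound in Theorem 3(a) is the classical packing argument for widths [L].

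## 3. Five lemmas

A *grid* is a sequence $T=(0=T_0<T_1<\dots<T_n=1)$. The grids with $n$ intervals form a simplex $\mathcal T_n$, with Lebesgue measure $dT=dT_1\cdots dT_{n-1}$.

We use the following standard moment bound. If $Z_1,Z_2,\dots$ are i.i.d. with all moments finite, then for every integer $s\ge1$,
$$
\mathbb E\Big|\sum_{i=1}^k(Z_i-\mathbb EZ_i)\Big|^{2s}\le C_sk^s. \tag{3}
$$

**Lemma 6 (sampling).** Let $x,x'\in H(K(\omega,R))$ and $T,T'\in\mathcal T_n$.

(a) The $k$-th largest of the numbers $|x(T_i)-x(T_{i-1})|$ is at most $R\omega(1/k)$.

(b) Suppose both grids have mesh at most $\delta<1$, and that $|T_i-T_i'|\le\theta$ and $|x(T_i)-x'(T_i')|\le\varepsilon$ for all $i$. Then some time change satisfies
$$
\|\lambda-\mathrm{id}\|\le\theta+2\delta,\qquad\|x\circ\lambda-x'\|\le\varepsilon+4R\omega(\delta).
$$

*Proof.* (a) The case $k=1$ is part of the definition. For $k\ge2$ and $\eta>0$, choose a partition $(t_l)_{l\le v}$ with gaps greater than $1/k$ and oscillations at most $R\omega(1/k)+\eta$. Then $v\le k-1$. So at most $k-1$ of the intervals $(T_{i-1},T_i]$ contain one of $t_1,\dots,t_v$. Every other increment is at most $R\omega(1/k)+\eta$. Let $\eta\to0$.

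(b) We use the step approximation of [B, Section 12]. Let $x_T(s)$ be the value of $x$ at the last grid point not exceeding $s$. Choose a partition $(t_l)$ with gaps greater than $\delta$ on which $x$ has oscillations at most $2R\omega(\delta)$. Let $s_l$ be the first grid point with $s_l\ge t_l$. Then $s_l<t_l+\delta$, so the $s_l$ increase strictly from $0$ to $1$.

Let $\lambda_1$ be piecewise linear with $\lambda_1(s_l)=t_l$. For $s\in[s_l,s_{l+1})$, both $\lambda_1(s)$ and the last grid point not exceeding $s$ lie in $[t_l,t_{l+1})$. Also $x_T(1)=x(1)$. Hence
$$
\|\lambda_1-\mathrm{id}\|\le\delta,\qquad\|x\circ\lambda_1-x_T\|\le2R\omega(\delta).
$$
Define $\lambda_2$ in the same way for $(x',T')$. Let $\kappa$ be piecewise linear with $\kappa(T_i')=T_i$. Then $\|\kappa-\mathrm{id}\|\le\theta$ and $\|x_T\circ\kappa-x'_{T'}\|\le\varepsilon$. Take $\lambda=\lambda_1\circ\kappa\circ\lambda_2^{-1}$. ∎

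**Lemma 7 (averaging over grids).** If $P$ is a polynomial of total degree at most $k$, then the function
$$
(X,t)\longmapsto\int_{\mathcal T_n}P\big(T_1,\dots,T_{n-1},X^t(T_1),\dots,X^t(T_n)\big)\,dT
$$
belongs to $\mathcal S_{mk+n}$.

*Proof.* By (S1)–(S3), the function $t$ lies in $\mathcal S_1$ and the coordinates of $X_t$ lie in $\mathcal S_m$. Moreover $\mathcal S_a\mathcal S_b\subset\mathcal S_{a+b}$, and integration from $0$ to $t$ maps $\mathcal S_a$ into $\mathcal S_{a+1}$.

It suffices to treat a monomial $\prod_{i<n}T_i^{a_i}\prod_{i\le n}q_i(X^t(T_i))$. Up to a null set, $\mathcal T_n$ is the disjoint union of the regions $\{T_j<t<T_{j+1}\}$, $0\le j<n$. The $j$-th region contributes
$$
\Big(\int_{0<T_1<\dots<T_j<t}\ \prod_{i\le j}T_i^{a_i}q_i(X_{T_i})\,dT_i\Big)\ \prod_{i>j}q_i(X_t)\ \Big(\int_{t<T_{j+1}<\dots<T_{n-1}<1}\ \prod_{j<i<n}T_i^{a_i}\,dT_i\Big).
$$
The first factor has level at most $\sum_{i\le j}(a_i+m\deg q_i+1)$, by induction on $j$. The second has level at most $m\sum_{i>j}\deg q_i$. The third is a polynomial in $t$ of degree at most $\sum_{j<i<n}(a_i+1)$. These bounds add up to at most $mk+n$. ∎

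**Lemma 8 (a random grid).** There is an absolute constant $C_0$ with the following property. For each $n\ge2$ there is a polynomial probability density $\pi_n$ on $\mathcal T_n$, of degree at most $C_0n$, such that for every integer $s\ge1$,
$$
\int_{\{\operatorname{mesh}T>2/n\}}\pi_n(T)\,dT\le C_sn^{-s}.
$$

*Proof.* Fix a real $\varphi\in C_c^\infty((1,2))$ with $\int\varphi(u)^2e^{-u}du=1$. Expand $\varphi=\sum a_kL_k$ in the orthonormal Laguerre polynomials of $L^2(\mathbb R_+,e^{-u}du)$. The operator $\mathcal Lf=-uf''-(1-u)f'$ satisfies $\mathcal LL_k=kL_k$, and integration by parts gives $k^sa_k=\langle\mathcal L^s\varphi,L_k\rangle$. Hence the probability distribution $(a_k^2)_{k\ge0}$ has all moments finite. Let $\mu$ be its mean, and let $Z_1,\dots,Z_n$ be i.i.d. with this distribution.

Work in $L^2(\mathbb R_+^n,e^{-\sum u_i}du)$. Let $G=\varphi^{\otimes n}$, and let $G_0$ be the part of its Laguerre expansion of total degree at most $(\mu+1)n$. Then
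$$
\|G-G_0\|_2^2=\mathbb P\Big(\sum_iZ_i>(\mu+1)n\Big).
$$
By (3), this is at most $C_sn^{-s}$. By Markov's inequality it is also at most $\mu/(\mu+1)$, so $\|G_0\|_2^2\ge1/(\mu+1)$.

Let $U$ have density $G_0(u)^2e^{-\sum u_i}/\|G_0\|_2^2$. Since $G$ vanishes outside $[1,2]^n$,
$$
\mathbb P(U\notin[1,2]^n)\le\|G-G_0\|_2^2/\|G_0\|_2^2\le(\mu+1)C_sn^{-s}.
$$
Put $T_i=(U_1+\dots+U_i)/(U_1+\dots+U_n)$. If $U\in[1,2]^n$, then $T$ has mesh at most $2/n$. The density of $T$ is
$$
\pi_n(T)=\|G_0\|_2^{-2}\int_0^\infty G_0\big(a(T_1-T_0),\dots,a(T_n-T_{n-1})\big)^2e^{-a}a^{n-1}\,da .
$$
This is a polynomial of degree at most $2(\mu+1)n$. ∎

For a unit vector $g\in L^2(\mathbb R^M)$, let $\widehat g$ be its unitary Fourier transform, with kernel $e^{-i\xi\cdot v}$. Below, $V$ and $\boldsymbol\xi$ denote random vectors with densities $|g|^2$ and $|\widehat g|^2$.

**Lemma 9 (dimension-free smoothing).** Let $\Xi\subset\mathbb R^M$ be a nonempty bounded Borel set, and put $|z|_\Xi=\sup_{\xi\in\Xi}|\xi\cdot z|$. For every bounded Borel $f:\mathbb R^M\to\mathbb R$ and every $k\ge1$, there is a real polynomial $Q$ of degree less than $k$ such that, for all $z$,
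$$
|Q(z)-\mathbb Ef(z+V)|\le\|f\|\Big(2\,\mathbb P(\boldsymbol\xi\notin\Xi)^{1/2}+\frac{(2|z|_\Xi)^k}{k!}\Big).
$$

*Proof.* Define $h$ by $\widehat h=1_\Xi\widehat g$, and put $\Phi(z)=\int f(v)|h(v-z)|^2dv$. By Cauchy–Schwarz and Plancherel,
$$
\big\||g|^2-|h|^2\big\|_1\le2\|g-h\|_2=2\,\mathbb P(\boldsymbol\xi\notin\Xi)^{1/2}.
$$
So $|\Phi(z)-\mathbb Ef(z+V)|$ is bounded by the first error term.

The map $z\mapsto h(\cdot-z)$ is smooth into $L^2$. By Plancherel, the $j$-th derivative of $s\mapsto h(\cdot-sz)$ has $L^2$ norm at most $|z|_\Xi^j$. Thus $\Phi$ is smooth, and Leibniz's rule gives
$$
\Big|\frac{d^k}{ds^k}\Phi(sz)\Big|\le\|f\|(2|z|_\Xi)^k .
$$
Take $Q$ to be the Taylor polynomial of $\Phi$ at $0$ of order $k-1$. ∎

Now let $n=2^J$ with $J\ge2$. For $0\le j\le J$, let $\mathcal D_j$ be the partition of $\{1,\dots,n\}$ into $2^j$ consecutive blocks of equal length, and let $\mathcal D=\bigcup_j\mathcal D_j$. For a real sequence $y=(y_0=0,y_1,\dots,y_n)$ and a block $I=\{a+1,\dots,b\}$, put $\Delta_Iy=y_b-y_a$.

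By binary expansion, $\{1,\dots,i\}$ is the disjoint union of a family $\mathcal P(i)$ with at most one block from each $\mathcal D_j$. Hence
$$
y_i=\sum_{I\in\mathcal P(i)}\Delta_Iy. \tag{4}
$$

**Lemma 10 (encoding).** Let $r\ge1$ and $\rho>0$. Let $\mathcal Y$ be one of the following classes of sequences:

1. those with $\sum_i|y_i-y_{i-1}|\le\rho n/J^2$;
2. for a fixed $\alpha\in(0,1)$, those such that, for all $j$ and $k\le 2^j$, the $k$-th largest of the numbers $|\Delta_Iy|$, $I\in\mathcal D_j$, is at most $\rho(n/k)^\alpha$.

Then there exist a linear map $y\mapsto z(y)\in\mathbb R^{\mathcal D}$, a unit vector $g\in L^2(\mathbb R^{\mathcal D})$, a bounded Borel set $\Xi$ and an open set $W$ such that:

- **(E1)** $\mathbb P(\boldsymbol\xi\notin\Xi)+\mathbb P(V\notin W)\le Cn^{-2r}$.
- **(E2)** $|z(y)|_\Xi\le Cn$ for all $y\in\mathcal Y$.
- **(E3)** If $z(y)-z(y')\in W-W$, then $\max_i|y_i-y_i'|\le C\rho$.

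The constant $C$ depends only on $r$ and, in case 2, on $\alpha$.

*Proof. Case 1.* Put $z_I(y)=(J/\rho)\Delta_Iy$. Let $g$ be the tensor power of $\pi^{-1/4}e^{-v^2/2}$. Then $V$ and $\boldsymbol\xi$ each have independent $N(0,\frac12)$ coordinates. For a constant $L$, set
$$
\Xi=\Big\{\xi:\ \max_I|\xi_I|\le LJ,\ \ \max_i\Big|\sum_{I\ni i}\xi_I\Big|\le LJ\Big\},\qquad
W=\Big\{v:\ \max_i\Big|\sum_{I\in\mathcal P(i)}v_I\Big|<LJ\Big\}.
$$
There are at most $4n$ constraints. Each concerns a centred Gaussian variable of variance at most $J$, so it fails with probability at most $2e^{-L^2J/2}$. A sufficiently large $L=L(r)$ gives (E1).

For $\xi\in\Xi$ and $y\in\mathcal Y$,
$$
|\xi\cdot z(y)|=\frac J\rho\Big|\sum_i(y_i-y_{i-1})\sum_{I\ni i}\xi_I\Big|\le Ln,
$$
which is (E2). By (4), (E3) holds with constant $2L$.

*Case 2.* Put
$$
\beta=\frac{1-\alpha}3,\qquad\tau_j=\rho\,(2^j/n)^\beta,\qquad z_I(y)=\frac{\Delta_Iy}{\tau_j}\quad(I\in\mathcal D_j).
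$$
Let $g$ be the tensor power of a fixed $L^2$-normalised function in $C_c^\infty((-1,1))$, and let $W=(-1,1)^{\mathcal D}$. Then $V\in W$ almost surely. Property (E3) follows from (4) and $\sum_j\tau_j\le C\rho$.

Fix $q\in(1,1/\alpha)$, with conjugate exponent $q'$. The coordinates of $\boldsymbol\xi$ are i.i.d. with all moments finite. Put $\mu=\mathbb E|\boldsymbol\xi_I|^{q'}$ and
$$
\Xi=\Big\{\xi:\ 2^{-j}\sum_{I\in\mathcal D_j}|\xi_I|^{q'}\le(\mu+1)(n/2^j)^{\beta q'}\ \text{ for all }j\Big\}.
$$
If the $j$-th constraint fails, the average on the left exceeds its mean by at least $(n/2^j)^\beta$. By (3), and since $2\beta<1$, this has probability at most
$$
C_s2^{-js}(2^j/n)^{2\beta s}\le C_sn^{-2\beta s}.
$$
Summing over $j$ and taking $s$ large gives (E1).

Since $\alpha q<1$, every $y\in\mathcal Y$ satisfies
$$
\Big(\sum_{I\in\mathcal D_j}|\Delta_Iy|^q\Big)^{1/q}\le\rho n^\alpha\Big(\sum_{k\le2^j}k^{-\alpha q}\Big)^{1/q}\le C\rho\,2^{j/q}(n/2^j)^\alpha .
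$$
For $\xi\in\Xi$, Hölder's inequality on each level now gives
$$
|\xi\cdot z(y)|\le C\sum_{j=0}^J2^j(n/2^j)^{\alpha+2\beta}=Cn\sum_{j=0}^J(2^j/n)^\beta\le C'n .
$$
This is (E2). ∎

## 4. Upper bounds

### Proof of Theorem 1

Fix $n=2^J\ge4$.

**Step 1: encode the samples.** A pair $(x,T)\in H(K)\times\mathcal T_n$ gives $d_m+1$ real sequences starting at $0$, namely $(T_i)$ and the coordinates of $(x(T_i))$.

The sequence $(T_i)$ belongs to class 1 of Lemma 10, with parameter $J^2/n$. For part (a), the other sequences belong to class 2 with $\rho=AR\,\omega(1/n)$. This follows from Lemma 6(a), applied to each dyadic subgrid, and from (BS). For part (b), they belong to class 1 with $\rho=B_nJ^2/n$.

Apply Lemma 10 to each sequence. Concatenate the encodings into a vector $z(x,T)$, which is affine in the variables $T_i$ and $x(T_i)$. Let $g$ be the tensor product of the unit vectors, and let $\Xi$ and $W$ be the products of the corresponding sets. Then (E1) still holds, and
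$$
|z(x,T)|_\Xi\le C_1n\qquad\text{for every }x\in H(K)\text{ and every }T\in\mathcal T_n. \tag{5}
$$
We may assume $C_1\ge1$.

Call $T$ *good* if its mesh is at most $2/n$. By (E3) and Lemma 6(b), if $T,T'$ are good and $z(x,T)-z(x',T')\in W-W$, then
$$
|F(x)-F(x')|\le\Omega:=\Omega_F\big(CJ^2/n,\ C\rho+8R\,\omega(1/n)\big). \tag{6}
$$

**Step 2: decode.** Choose pairs $(x_l,T^{(l)})$, $l\in\mathbb N$, with good grids, such that the points $z_l=z(x_l,T^{(l)})$ are dense in
$$
\{z(x,T):x\in H(K),\ T\text{ good}\}.
$$
Set $f(v)=F(x_l)$ for the least $l$ with $v-z_l\in W$, and set $f(v)=0$ if there is no such $l$. Then $f$ is Borel and $\|f\|\le\|F\|$.

Let $T$ be good, let $z=z(x,T)$, and let $v\in W$. Since $W$ is open, some $l$ satisfies $z+v-z_l\in W$. Every such $l$ has $z-z_l\in W-W$. So (6) gives $|f(z+v)-F(x)|\le\Omega$. Therefore
$$
|\mathbb Ef(z(x,T)+V)-F(x)|\le\Omega+Cn^{-2r}\|F\|\qquad\text{for good }T. \tag{7}
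$$
For every other grid, the left side is at most $2\|F\|$.

**Step 3: pass to a polynomial.** Apply Lemma 9 with $k=\lceil4eC_1n\rceil$. Since $(2C_1n)^k/k!\le2^{-k}\le2^{-n}$, (5) and (E1) give a polynomial $Q$ of degree less than $k$ such that
$$
|Q(z(x,T))-\mathbb Ef(z(x,T)+V)|\le Cn^{-r}\|F\|. \tag{8}
$$
This holds for all $x\in H(K)$ and all grids, good or not.

**Step 4: average over the grid.** Define
$$
\ell(X,t)=\int_{\mathcal T_n}Q\big(z(X^t,T)\big)\,\pi_n(T)\,dT .
$$
The integrand is a polynomial of degree at most $k+C_0n$ in the grid points and the samples. By Lemma 7, $\ell\in\mathcal S_{C_2n}$ for an integer constant $C_2$. By (7), (8) and Lemma 8,
$$
\sup_{X\in K}\sup_{t\in[0,1]}|F(X^t)-\ell(X,t)|\le\Omega+Cn^{-r}\|F\|.
$$

If $N\ge4C_2$, take $n$ to be the largest power of $2$ with $C_2n\le N$. Then $n>N/(2C_2)$. Hence $J^2/n\le C\theta_N$ and, by (1), $\omega(1/n)\le C\omega(1/N)$. Also $B_n\le B_N$. Both parts follow. If $N<4C_2$, take $\ell=0$ and enlarge $C$. ∎

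### Proof of Corollary 2

By the compactness criterion [B, Theorem 12.3], $K$ is uniformly bounded and $\phi(\delta)=\sup_{X\in K}w'(X,\delta)$ tends to $0$ as $\delta\to0$. Let $R\ge1$ bound all increments of paths in $K$. The least concave majorant $\omega_0$ of $\max(\delta,\phi(\delta)/R)$ is a modulus. The modulus $\omega=\sqrt{\omega_0}\ge\omega_0$ satisfies (BS) with $\alpha=\frac12$, and $K\subset K(\omega,R)$.

By Theorem 1(a), it remains to show that $F$ is bounded and uniformly continuous on $H(K)$. For this it suffices to show that $H(K)$ is relatively compact in $(D^p,\sigma)$.

Take a sequence $X_k^{t_k}$ in $H(K)$. After passing to a subsequence, there are $X\in K$ and time changes $\lambda_k\to\mathrm{id}$ with $\|X_k\circ\lambda_k-X\|\to0$. Put $s_k=\lambda_k^{-1}(t_k)$. Then $\sigma(X_k^{t_k},X^{s_k})\to0$.

We may assume that $s_k\to s$, and that $(s_k)$ is either nonincreasing or strictly increasing. In the first case $X^{s_k}\to X^s$ uniformly. In the second, $X^{s_k}$ converges uniformly to the path equal to $X$ on $[0,s)$ and to $X_{s-}$ on $[s,1]$. Both limits lie in $D^p$. ∎

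### Upper bounds in Theorems 3 and 4

The zero path belongs to $H(K)$, and constants belong to $\mathcal S_N$. So for $1$-Lipschitz $F$ we may assume $\|F\|\le R$. We apply Theorem 1 with $r=1$.

In Theorem 3 we have $\Omega_F(\theta,\varepsilon)\le\max(\theta,\varepsilon)$. Under (BS), $\omega(1/N)\ge A^{-1}N^{-\alpha}\ge c\theta_N$. So Theorem 1(a) gives
$$
\mathcal E_N\le CR\,\omega(1/N). \tag{9}
$$
For a general modulus, Lemma 6(a) and (1) give
$$
B_N\le R\sum_{k\le N}\omega(1/k)\le RN\omega(1/N)(1+\log N).
$$
Theorem 1(b) then gives the upper bound in Theorem 3(a).

In Theorem 4 we have $K\subset K(\delta^\alpha,2R)$ by (2), and $\Omega_F(\theta,\varepsilon)\le R\theta^\alpha+\varepsilon$. If $\alpha<1$, apply Theorem 1(a). If $\alpha=1$, apply Theorem 1(b) with $B_N\le R$. ∎

## 5. Lower bounds

Call a continuous piecewise linear function $y:[0,1]\to\mathbb R$ *$\omega$-admissible* if
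$$
y_0=0,\qquad\|y\|\le\tfrac12,\qquad|y_t-y_s|\le\omega(|t-s|).
$$
Let $X[y]\in\mathcal X$ be the canonical lift of $t\mapsto(t,y_t,0,\dots,0)$.

**Lemma 11.** If $y$ is $\omega$-admissible, then $|X[y]_t-X[y]_s|\le2\omega(|t-s|)$. In particular, $X[y]\in K(\omega,4)$.

*Proof.* Coordinates involving a letter other than $0$ and $1$ vanish. The others are given by
$$
S_t^{1^k}=\frac{y_t^k}{k!},\qquad S_t^{v01^k}=\int_0^tS_u^v\,\frac{(y_t-y_u)^k}{k!}\,du\qquad(k\ge0).
$$
Since $|y_t-y_u|\le1$, induction gives $|S^w|\le1$. The same formulas then give $|S_t^w-S_s^w|\le|t-s|+|y_t-y_s|$. Now use (1) and (2). ∎

A *zigzag* is a continuous function on $[0,1]$ made of an even number of affine legs. The legs are alternately strictly increasing and strictly decreasing, starting upwards.

**Lemma 12.** Let $y,y'$ be zigzags with the same number of legs, and with vertex values $(p_i)$ and $(p_i')$. If every leg of $y$ has height at least $a$, then every time change satisfies
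$$
\|y-y'\circ\lambda\|\ge\min\big(a/2,\ \max_i|p_i-p_i'|\big).
$$

*Proof.* Put $u=y'\circ\lambda$, and suppose $\varepsilon=\|y-u\|<a/2$. Consider an interval between two consecutive valleys of $y$, counting $0$ and $1$ as valleys. The value of $u$ at the peak of $y$ exceeds its values at both ends. So the maximum of $u$ on this interval is attained at a peak of $u$ in the interior.

The two functions have equally many peaks. Hence the $k$-th interval contains exactly the $k$-th peak of $u$. Comparing maxima on that interval shows that the $k$-th peak values differ by at most $\varepsilon$. The same argument applies to the interior valleys. The endpoint values also differ by at most $\varepsilon$. ∎

### The lower bound in Theorem 3(a), and Corollary 5

Let $\mathcal V$ be a linear space of functions of $(X,t)$ of dimension at most $(d+1)^{N+1}$. Put
$$
n=\lceil(N+1)\log_2(d+1)\rceil+1,\qquad h=\omega(1/n)/4 .
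$$
Consider the $2^n$ zigzags with $2n$ legs of equal duration, all valleys at height $0$, and each peak at height $h$ or $2h$. They are $\omega$-admissible by (1). By Lemma 12, their lifts are at mutual $\sigma$-distance at least $h/2$.

Since $2^n>\dim\mathcal V+1$, some nonzero signed measure on these lifts annihilates the constants and every $\ell(\cdot,1)$ with $\ell\in\mathcal V$. Its normalised positive and negative parts $\mu,\nu$ have disjoint supports and give the same mean to each $\ell(\cdot,1)$.

The $1$-Lipschitz function $F=\sigma(\cdot,\operatorname{supp}\mu)$ satisfies $\int F\,d(\nu-\mu)\ge h/2$. So every $\ell\in\mathcal V$ has error at least $h/4$, and $h/4\ge c\,\omega(1/N)$ by (1). This proves Theorem 3(a). Together with (9), it also proves that (BS) is sufficient in Theorem 3(b).

Taking $\mathcal V=\mathcal S_N$, the same measures prove the optimality in Corollary 5. For the upper bound there, extend a $1$-Lipschitz $F$ from $K(\omega,R)$ to the stopped paths without increasing its Lipschitz constant. Equality of the expected signatures gives $\int F\,d(\mu-\nu)\le2\mathcal E_N$. Now apply (9). ∎

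### A multiscale obstruction

The remaining lower bounds combine one obstruction from each scale. Put $b_j=4^j\omega(4^{-j})$. By (1), this sequence is nondecreasing.

**Lemma 13.** Let $J\ge1$ and $M=4^J\le N$. Let $\mathfrak B$ be the set of continuous functions $v$ on $[0,1]$ that are affine on each $[i/M,(i+1)/M]$, vanish at $0$ and $1$, and satisfy $|v(t)-v(s)|\le\omega(|t-s|)/8$.

There are finitely supported probability measures $\mu,\nu$ on $\mathfrak B$ with the following properties, where $c>0$ is absolute.

1. For all $v\in\operatorname{supp}\mu$ and $v'\in\operatorname{supp}\nu$, we have $\|v-v'\|\ge cN^{-1}\big(\sum_{j<J}b_j^2\big)^{1/2}$.
2. Every polynomial $P$ of degree at most $N$ in the values $v(i/M)$ satisfies $\big|\int P\,d(\mu-\nu)\big|\le\frac18\sup_{\mathfrak B}|P|$.

*Proof.* The set $\mathfrak B$ is convex and symmetric. Let $\psi$ be piecewise linear with values $0,\frac12,-1,\frac12,0$ at $0,\frac14,\frac12,\frac34,1$, and zero outside $[0,1]$. It is $6$-Lipschitz. It has mean zero and is symmetric about $\frac12$, so it is orthogonal to affine functions.

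Put $\psi_{jk}(s)=\psi(4^js-k)$ for $0\le j<J$ and $0\le k<4^j$. These functions are orthogonal in $L^2$, because each is affine on the support of every finer one, and those on the same scale do not overlap. By (1),
$$
u_j(\epsilon):=\frac{\omega(4^{-j})}{48}\sum_k\epsilon_k\psi_{jk}\in\mathfrak B\qquad\text{for every }\epsilon\in\{\pm1\}^{4^j}.
$$

Fix $j$ and write $q=4^j$. Choose a maximal subset of $\{\pm1\}^q$ with mutual Hamming distances at least $q/4$. By Hoeffding's inequality, a ball of radius $q/4$ contains at most a fraction $e^{-q/8}$ of the cube. So the subset has at least $e^{q/8}$ points; this is the Gilbert–Varshamov argument. The polynomials of degree at most $q/64$ on the cube form a space of dimension
$$
\sum_{k\le q/64}\binom qk\le(64e)^{q/64}<e^{q/8}.
$$
As above, there are therefore probability measures $\mu_j,\nu_j$ on disjoint parts of this subset whose moments agree up to degree $4^j/64$.

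Put $r_j=10^{-5}4^j/N$, so that $\sum_{j<J}r_j\le\frac12$. Let $\mu$ and $\nu$ be the laws of $\sum_{j<J}r_ju_j(\epsilon^{(j)})$ under $\bigotimes_j\mu_j$ and $\bigotimes_j\nu_j$.

*Property 1.* Orthogonality and Hamming separation give
$$
\|v-v'\|^2\ge\|v-v'\|_2^2\ge\|\psi\|_2^2\sum_{j<J}\Big(\frac{10^{-5}b_j}{48N}\Big)^2 .
$$

*Property 2.* Assume $\sup_{\mathfrak B}|P|\le1$. Suppose a one-variable polynomial of degree at most $N$ is bounded by $1$ on $[-1,1]$. By Bernstein's ellipse inequality, its absolute value at $\zeta\in\mathbb C$ is at most
$$
\big(|\zeta|+\sqrt{1+|\zeta|^2}\big)^N\le e^{N|\zeta|}.
$$
Cauchy's estimate on $|\zeta|=k/N$ then bounds its $k$-th coefficient by $(eN/k)^k$.

Replace $\mu_j$ by $\nu_j$ one scale at a time. At step $j$, condition on the other scales, whose sum is some $w\in\frac12\mathfrak B$. Write $P(w+u)=\sum_kP_k(u)$ with $P_k$ homogeneous of degree $k$.

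For $k\le4^j/64$, the term $P_k(r_ju_j(\epsilon))$ has the same mean under $\mu_j$ and $\nu_j$. For $k>4^j/64$, apply the coefficient bound to $s\mapsto P(w+s\,u_j(\epsilon)/2)$. It gives
$$
|P_k(r_ju_j(\epsilon))|\le(2er_jN/k)^k\le100^{-k}.
$$
Summing over all steps,
$$
\Big|\int P\,d(\mu-\nu)\Big|\le2\sum_{k\ge1}100^{-k}\,\#\{j\ge0:4^j<64k\}\le8\sum_{k\ge1}k\,100^{-k}<\frac18 .\qquad∎
$$

We use Lemma 13 through the following consequence.

**Lemma 14.** Let $(y_v)_{v\in\mathfrak B}$ be zigzags with $M$ legs whose vertex times and values are affine in $v$, and whose lifts lie in $K$. Suppose that, for some metric on $H(K)$, the lifts indexed by $\operatorname{supp}\mu$ are at distance at least $\Gamma$ from those indexed by $\operatorname{supp}\nu$. Then some $F$ that is $1$-Lipschitz for this metric has $E_N(F,K)\ge\Gamma/3$.

*Proof.* Let $F$ be the minimum of $\Gamma$ and the distance to $\{X[y_v]:v\in\operatorname{supp}\mu\}$. Suppose $\ell\in\mathcal S_N$ approximates $F$ with error $E$.

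By Chen's identity, the signature of a piecewise linear path is the product of the tensor exponentials of its increments. Hence $P(v)=\ell(X[y_v],1)$ is a polynomial of degree at most $N$. It is bounded by $\Gamma+E$ on $\mathfrak B$. Property 2 of Lemma 13 gives $\Gamma-2E\le(\Gamma+E)/8$. So $E\ge7\Gamma/17$. ∎

### Proof of Theorem 3(c) and of necessity in Theorem 3(b)

Let $\chi$ be the zigzag with values $0,1,0,1,\dots,0$ at the points $i/M$. For $v\in\mathfrak B$ put
$$
y_v=v+\tfrac14\omega(1/M)\,\chi .
$$
By (1), $y_v$ is $\omega$-admissible. It is a zigzag whose legs have height at least $\omega(1/M)/8$. Lemmas 11–14 give
$$
\mathcal E_N\ge c\min\Big(\omega(4^{-J}),\ \frac1N\Big(\sum_{j<J}b_j^2\Big)^{1/2}\Big)\qquad\text{whenever }4\le4^J\le N. \tag{10}
$$

If $\omega(\delta)=\delta$, then $b_j=1$. Taking $J=\lfloor\frac12\log_4N\rfloor$ proves (c) for $N\ge16$. Smaller $N$ are covered because $\mathcal E_N$ is nonincreasing.

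Now suppose that $\mathcal E_N\le C\omega(1/N)$ for all $N$. For integers $i\ge0$ and $L\ge1$, apply (10) with $J=i+L$ and $N=4^{i+2L}$. Since $(b_j)$ is nondecreasing,
$$
N\omega(4^{-J})=4^Lb_J\ge\sqrt L\,b_i,\qquad\sum_{j<J}b_j^2\ge Lb_i^2 .
$$
Therefore
$$
c\sqrt L\,b_i\le N\mathcal E_N\le Cb_{i+2L}.
$$
Fix $L$ with $c\sqrt L\ge2C$. Then $b_{i+2L}\ge2b_i$ for every $i$. Iterating, we get
$$
\omega(4^{-i})\le2\cdot4^{\alpha(j-i)}\omega(4^{-j})\qquad(j\ge i),\qquad\text{where }\alpha=1-\frac1{4L}.
$$
By monotonicity and (1), this extends from powers of $4$ to all arguments, with a larger constant. That is (BS). ∎

### The lower bound in Theorem 4

By monotonicity in $N$, we may assume $N$ is large. Let $M=4^J$ be the largest power of $4$ not exceeding $N/\sqrt{\log N}$. Apply Lemma 13 with the linear modulus $\delta\mapsto\delta$. Every $v\in\mathfrak B$ is then $\frac18$-Lipschitz. For some constant $c_1\in(0,\frac14]$,
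$$
\|v-v'\|\ge c\sqrt J/N\ge c_1/M\qquad(v\in\operatorname{supp}\mu,\ v'\in\operatorname{supp}\nu).
$$

This time we perturb the vertex times. Let $h=M^{-\alpha}/2$, and let $y_v$ be the zigzag with values $0,h,0,h,\dots,0$ at the times
$$
t_i(v)=i/M+v(i/M).
$$
Its legs have durations between $7/(8M)$ and $9/(8M)$. So $y_v$ is admissible for the modulus $\delta^\alpha$, and $X[y_v]\in K$ by Lemma 11.

For $v,v'$ as above, let $i$ be the first index with $|t_i(v)-t_i(v')|\ge c_1/M$. The difference $t_i(v)-t_i(v')$ vanishes at $i=0$ and changes by at most $1/(4M)$ from one index to the next. Hence $|t_i(v)-t_i(v')|\le1/(2M)$.

So $t_i(v)$ lies on a leg of $y_{v'}$ adjacent to its $i$-th vertex. That leg has slope at least $8Mh/9$ in absolute value. Evaluating both zigzags at $t_i(v)$ gives
$$
\|y_v-y_{v'}\|\ge\tfrac89c_1h .
$$
Lemma 14, applied to the uniform metric, now yields
$$
\mathcal E_N^\infty\ge cM^{-\alpha}\ge c\Big(\frac{\sqrt{\log N}}N\Big)^\alpha .\qquad∎
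$$

## 6. Scope

Theorem 3(b) determines the order of approximation for every modulus satisfying (BS). The exact power of the logarithm is not determined in Theorem 4, nor in Theorem 3 when (BS) fails. All rates refer to the tensor norm on the state space. They are uniform bounds for general functionals, and so they complement the faster $L^q$ rates that [HSS+] and [ABPR] obtain for their special classes.
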